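\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\kout}{\langle k_{out}\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{An exact law for the mean out degree of time lagged ordinal partition networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean out degree of a time lagged ordinal partition network has been observed to rise and fall with the largest Lyapunov exponent of the underlying flow. We determine its limit as the embedding dimension $D$ grows. For every mixing real analytic Anosov flow in three dimensions, almost every sampling step $\Delta$ and almost every observable, the limit is $8\cosh^2(h\Delta/2)$ for each lag $\tau\geq2$ and $e^{h\Delta}$ for $\tau=1$, where $h$ is the topological entropy. This follows from exact asymptotics for the numbers of nodes and edges, both of order $D^4e^{h\tau\Delta D}$. For a limit cycle ($d=1$) or a quasiperiodic $d$-torus the lagged limit is $2^d$. In these classes the mean out degree therefore has an absolute meaning, independent of the observable, and the invariant that it measures is the topological entropy rather than the Lyapunov exponent.
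\end{abstract}

\noindent\textbf{A time series can be turned into a network by recording the rank order of equally spaced observations and linking each order to the one that follows it. The average number of links leaving a node is a simple numerical indicator of chaos, but its value has had no known interpretation. Here we calculate that value for long patterns, both for regular motion and for a standard class of chaotic flows. Each direction in phase space contributes one factor. A neutral direction contributes two, while the expanding and contracting directions contribute factors from which the entropy can be read off.}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}
McCullough \textit{et al.}~\cite{MSSI} introduced a time lag into the ordinal partition network of Small~\cite{Small}. Their main finding, from the R\"ossler system and a diode resonator, was that the mean out degree $\kout$ and the degree variance follow relative changes in the largest Lyapunov exponent $\lambda_1$. They also pointed out that these measures gave no absolute criterion for chaos.

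In this work we replace the observation about $\kout$ by a theorem. With the sampling step $\Delta$ and lag $\tau$ fixed and the embedding dimension $D\to\infty$, we prove the following for almost every step and observable.
\begin{center}
\begin{tabular}{lccc}
\hline
Dynamics & Order of node count & $\lim\kout$, $\tau=1$ & $\lim\kout$, $\tau\geq2$\\
\hline
Limit cycle & $D^2$ & $1$ & $2$\\
Quasiperiodic $d$-torus & $D^{2d}$ & $1$ & $2^d$\\
Mixing 3D Anosov flow & $D^4e^{h\tau\Delta D}$ & $e^{h\Delta}$ & $8\cosh^2(h\Delta/2)$\\
\hline
\end{tabular}
\end{center}
Each entry in the last column equals $\prod_j(1+e^{\chi_j\Delta})$, where $\chi=(0,\dots,0)$ for regular motion and $\chi=(h,0,-h)$ for an Anosov flow. To our knowledge these are the first limit theorems for the mean degree of the lagged network, and the first exact asymptotics for the number of ordinal patterns of a chaotic flow.

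Section~\ref{sec:review} reviews earlier results and Section~\ref{sec:method} defines the network. We treat Anosov flows in Section~\ref{sec:anosov} and regular motion in Section~\ref{sec:torus}. The scope of the results is discussed in Section~\ref{sec:conc}.

\section{Review}\label{sec:review}
\subsection{Degrees in Transition Networks}
Sun \textit{et al.}~\cite{Sun} observed that degree statistics follow the bifurcations of the R\"ossler system when ordinal symbols are combined with amplitudes. Sakellariou \textit{et al.} developed the Markov interpretation of ordinal networks~\cite{SSS1}, and showed numerically that the spectral radius of the connectivity matrix gives good estimates of topological entropy~\cite{SSS2}. For networks built from a uniform grid or from nearby trajectories, degree has been related to finite time stretching by Ser-Giacomi \textit{et al.}~\cite{SG} and Banisch \textit{et al.}~\cite{BKPG}. Those arguments rely on the simple shape of the cells. Ordinal cells depend on the dynamics and may be disconnected.

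\subsection{Ordinal Patterns and Entropy}
Permutation entropy is due to Bandt and Pompe~\cite{BP}. The closest rigorous result to ours is that of Bandt, Keller and Pompe~\cite{BKP}: for piecewise monotone interval maps, the number of patterns grows at the exponential rate $h$, and permutation entropy equals Kolmogorov--Sinai entropy. The second statement was extended to countably many branches in~\cite{GK}, and Maga and Szepessy~\cite{MS} recently showed that it fails for generic continuous Lebesgue preserving maps. Exact counts are known for shifts~\cite{Eli}. In higher dimensions, entropy has been recovered through coarse graining~\cite{AK} or iterated ordinal partitions~\cite{KS}.

An exponential rate cannot determine the mean degree. Nodes and edges grow at the same rate, so both must be counted to within a factor $1+o(1)$.

\subsection{Counting in Smooth Dynamics}
We borrow several ideas. Obtaining exact asymptotics from mixing and small product boxes is the method of Margulis~\cite{Mar}. Polynomial approximation along orbit segments goes back to Yomdin~\cite{Yom}, and the link between variation and entropy to Misiurewicz and Szlenk~\cite{MSz}. Our treatment of generic observables follows Takens~\cite{Tak} and Sauer \textit{et al.}~\cite{SYC}. We use Warren's theorem~\cite{War}: the complement of the zero sets of $n$ nonzero polynomials of degree at most $b$ in $\mathbb R^k$ has $O_k((nb)^k)$ components.

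\section{Method}\label{sec:method}
Let $\phi_t$ be the flow of a real analytic vector field on a compact connected manifold $M$ of dimension $d$, analytically embedded in a Euclidean space. The observable is $f=f_0+f_a$. Here $f_0$ is any analytic function, such as a coordinate, and $f_a$ is the polynomial of degree at most $4d+1$ with coefficient vector $a$. \emph{Almost every observable} means Lebesgue almost every $a$.

Put $T=\tau\Delta$ and $L=(D-1)T$, and define two grids of times,
\[
G_0=\{0,T,\dots,L\},\qquad G_1=G_0+\Delta .
\]
The pattern $\pi(y)$ is the rank order of the values $f(\phi_ry)$, $r\in G_0$, provided that there are no ties. The nodes of the network are the patterns that occur, and its edges are the pairs $(\pi(y),\pi(\phi_\Delta y))$ that occur. If their numbers are $N_D$ and $E_D$, then
\[
\kout=E_D/N_D .
\]
This is the unweighted network of~\cite{MSSI} for a sufficiently long series without ties, sampled from a dense orbit of $\phi_\Delta$.

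For $g\in\{1,2\}$, a \emph{$g$-pattern} records the order within each of the first $g$ grids. Thus nodes are $1$-patterns and edges are $2$-patterns. We use $g=2$ only when $\tau\geq2$, in which case the grids are disjoint. A \emph{comparison} is a pair of times in the same grid, and its \emph{difference} is the difference of the two values. A set of comparisons is a \emph{forest} if, regarded as a graph, it has no cycle.

We repeatedly use the parametric transversality theorem. If $H(x,a)\in\mathbb R^k$ is smooth, and is affine and onto in $a$ for each $x$ in a manifold $X$, then $0$ is a regular value of $H(\cdot,a)$ for almost every $a$. In particular there are no zeros when $k>\dim X$.

\begin{lemma}\label{lem:gen}
Suppose that $\phi_\Delta$ has no periodic points.

(a) Place the vertices of a forest with $k\leq2d+1$ edges at distinct points of $M$. The map from $a$ to the $k$ differences is onto. If $k\leq4$ and the points are $\varepsilon$ apart, its linear part has a right inverse of norm $O(\varepsilon^{-7})$. The $a$ in a fixed ball for which all $k$ differences have modulus at most $\rho$ then have volume $O((\rho\varepsilon^{-7})^k)$.

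(b) For almost every $a$ the delay map $x\mapsto(f(\phi_{iT}x))_{i=0}^{2d}$ is an embedding, and hence bi-Lipschitz.
\end{lemma}
\begin{proof}
The differences along a forest are independent linear functions of the values at its vertices $z_i$. These values can be prescribed using the polynomials $\prod_{j\neq i}\langle z-z_j,z_i-z_j\rangle/|z_i-z_j|^2$, which gives (a).

For $x\neq y$ the pairs $\{\phi_{iT}x,\phi_{iT}y\}$, $0\leq i\leq 2d$, form a forest because there are no periodic points. Since $2d+1>\dim(M\times M)$, transversality gives injectivity. Directional derivatives at $2d+1$ distinct points can be prescribed using $\langle w,z-z_i\rangle\prod_{j\neq i}|z-z_j|^2$. Transversality on the unit tangent bundle, of dimension $2d-1$, then gives an immersion.
\end{proof}

\section{Application to Anosov flows}\label{sec:anosov}
Let $d=3$ and let $\phi_t$ be a topologically mixing Anosov flow with topological entropy $h$. Examples include geodesic flows on negatively curved analytic surfaces, and the triple linkage of Hunt and MacKay~\cite{HM}. The flow need not preserve volume.

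The sampling must not resonate too strongly with closed orbits. Let $n_k(\Delta,\varepsilon)$ be the number of closed orbits, repetitions included, whose period is within $\varepsilon$ of $k\Delta$. We assume that for some $C$
\begin{equation}\label{eq:NR}
n_k(\Delta,\varepsilon)\leq Ck^2\varepsilon^{1/2}e^{hk\Delta}\qquad(k\geq1,\ 0<\varepsilon\leq1).
\end{equation}
This holds for almost every $\Delta$. Indeed, $O(e^{ht})$ closed orbits have period at most $t$~\cite{Mar}, so the integral of $n_ke^{-hk\Delta}$ over a compact interval of positive $\Delta$ is $O(\varepsilon)$. Hence $\sum_{k\geq1,j\geq0}k^{-2}2^{j/2}n_k(\Delta,2^{-j})e^{-hk\Delta}$ is finite almost everywhere. Condition~\eqref{eq:NR} excludes periodic points of $\phi_\Delta$.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:NR}. For every $\tau\geq1$ and almost every observable there is $K>0$ such that $N_D\sim KD^4e^{hL}$, and
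\[
\lim_{D\to\infty}\kout=
\begin{cases}
e^{h\Delta},&\tau=1,\\[2pt]
2(1+e^{h\Delta})(1+e^{-h\Delta})=8\cosh^2(h\Delta/2),&\tau\geq2.
\end{cases}
\]
There is a constant $C_*$ such that the same asymptotics hold for finite series without ties, provided that the states from which the recorded transitions start are $e^{-C_*D}$-dense in $M$.
\end{theorem}

We count patterns in small boxes of orbit segments. In most boxes the count is a product. There are of order $D^2$ changes of order along the flow, of order $D$ along the stable direction at the start of the window, and of order $D$ along the unstable direction at its end. Mixing then averages the last two factors independently.

Below, $C$ and $c$ are positive constants independent of $D$ and of the base point, and $D$ is large. We take $a$ as in Lemma~\ref{lem:gen}(b).

\subsection{Boxes}
We use the following standard facts~\cite{Mar,FH,Pla,Marc}. Strong stable and strong unstable curves are dense in $M$, and contract at some rate $\kappa>0$ in forward and backward time respectively. They carry the Margulis measures $\mu^s$ and $\mu^u$. These have no atoms, charge every arc, vary continuously, and are multiplied by $e^{-ht}$ and $e^{ht}$ under $\phi_t$. Sliding an arc along the complementary weak leaves multiplies its measure by $e^{\pm h\theta}$, where $\theta$ is the time offset. Up to this factor, the measure of maximal entropy $m$ is locally $dt\,d\mu^s d\mu^u$.

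The measure $m$ is invariant under translation by a fixed $\mu^s$-length along stable curves, and likewise for unstable curves (on a double cover if they are not orientable). In the metric $d_t(x,y)=\max_{0\leq r\leq t}|\phi_rx-\phi_ry|$, balls of small fixed radius have measure $O(e^{-ht})$. Finally, Tsujii and Zhang~\cite{TZ} proved that a topologically mixing $C^\infty$ Anosov flow in dimension three has exponential decay of correlations for H\"older functions, for every equilibrium measure of a H\"older potential. This includes $m$. By the uniform boundedness principle, the constant is bounded by a multiple of the product of the two norms.

Fix a small $\delta>0$, and let $W^s_\delta(x)$ and $W^u_\delta(x)$ be the arcs of Margulis radius $\delta$ about $x$. For $p\in W^s_\delta(x)$ and $q\in W^u_\delta(\phi_Lx)$, let $y(p,q)$ be the intersection of the local strong stable curve of $\phi_{-L}q$ with the local weak unstable surface of $p$. The \emph{box} at $x$ is
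\[
B(x)=\{\phi_ty(p,q):\ |t|\leq\delta,\ p\in W^s_\delta(x),\ q\in W^u_\delta(\phi_Lx)\}.
\]
Both $\phi_{L/2}p$ and $\phi_{-L/2}q$ are within $Ce^{-\kappa L/2}$ of $\phi_{L/2}x$. Taking the intersection at that time shows that the offset $\theta$ between $y(p,q)$ and the strong unstable curve of $p$ is $O(e^{-\kappa L/2})$, and that
\begin{equation}\label{eq:shadow}
\phi_ry(p,q)=O(e^{-\kappa L/2})+
\begin{cases}\phi_rp,&r\leq L/2,\\ \phi_{r-L}q,&r\geq L/2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:box}
Let $V=8\delta^3e^{-hL}$. If $A\subset M$ is nonempty and its $d_L$-diameter is at most $\zeta$, where $\zeta\to0$ as $D\to\infty$, then
\[
m\{x:B(x)\cap A\neq\emptyset\}=(1+O(\delta))V .
\]
The implied constant is independent of $\delta$.
\end{lemma}
\begin{proof}
Take the box of radius $3\delta$ about a point of $A$. Use as coordinates $t$ and the signed Margulis distances $\sigma,\upsilon$ of $p,q$ from the centres of their arcs. Since the offset is $o(1)$, we have $dm=(1+o(1))e^{-hL}dt\,d\sigma\,d\upsilon$. By the local product structure, points of $A$ have coordinates $o(1)$.

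For two points of a box, the coordinates of one relative to the other are the differences of their coordinates, up to an error $o(1)$ in $t$ and factors $e^{O(\delta)}$ in $\sigma$ and $\upsilon$. This follows from the scaling and sliding rules above. The set in question therefore lies between two concentric cubes of radii $(1\pm O(\delta))\delta$.
\end{proof}

\begin{lemma}\label{lem:chart}
There is $\delta_0>0$ such that, for small $\delta$, the following functions are holomorphic and uniformly bounded on $|t|,|s|,|u|<4\delta_0$.

(a) $f(\phi_{r+t}\gamma^s(s))$ for $r\geq0$ and $f(\phi_{r+t}\gamma^u(u))$ for $r\leq\Delta$. Here $\gamma^s,\gamma^u$ are parametrisations of any local strong stable and unstable curves, with speeds bounded above and below.

(b) $f(\phi_r\Psi(t,s,u))$ for $0\leq r\leq L+\Delta$. Here $\Psi$ is an analytic map, depending on $x$ and $D$, with $B(x)\subset\Psi((-\delta_0,\delta_0)^3)$.
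\end{lemma}
\begin{proof}
This is the Lyapunov--Perron construction. Let $n=\lceil L+\Delta\rceil$ and take adapted analytic charts at $\phi_kx$, $0\leq k\leq n$. The time one map becomes $z\mapsto A_kz+R_k(z)$, with $R_k=O(|z|^2)$ uniformly holomorphic. The matrix $A_k$ is diagonal, with entries of modulus at most $\beta^2$, equal to $1$ and at least $\beta^{-2}$, for some $\beta\in(e^{-\kappa},1)$.

We seek a complex orbit $(z_k)$ with stable coordinate $s$ at $k=0$, unstable coordinate $u$ at $k=n$, and central coordinate $0$ at $k=\lfloor n/2\rfloor$. Use the norm $\max_k|z_k|/b_k$, where $b_k=\beta^k+\beta^{n-k}$. The inhomogeneous linear problem is solved by summing forward, backward and outward from the middle in the three coordinates. All three sums are geometric, so the solution operator is bounded independently of $n$. The contraction principle gives a unique small solution, holomorphic in $(s,u)$.

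Put $\Psi(t,s,u)=\phi_tz_0(s,u)$. By~\eqref{eq:shadow}, the orbit of $y(p,q)$ has small norm and satisfies the central condition after an exponentially small time shift. Uniqueness gives (b). The same construction on a half line, with weights $\beta^k$ and the central condition at infinity, gives (a).
\end{proof}

\begin{lemma}\label{lem:finite}
(a) If $x\neq y$, a holomorphic function within $c|x-y|$ of $f(\phi_tx)-f(\phi_ty)$ on $|t|<2\delta_0$ has at most $C$ zeros in $[-\delta,\delta]$.

(b) The function $f$ has at most $C$ monotone pieces on each local strong stable or unstable curve.

(c) The distribution function $F(v)=m(f\leq v)$ is H\"older, and its restriction to $f(M)$ has a H\"older inverse.
\end{lemma}
\begin{proof}
The functions $(f(\phi_tx)-f(\phi_ty))/|x-y|$ are uniformly bounded on a complex neighbourhood of $[0,6T]$ containing the disc $|t|<4\delta_0$. By Lemma~\ref{lem:gen}(b), each has modulus at least $c$ at one of $0,T,\dots,6T$. Their closure is thus a compact family omitting the zero function, and Hurwitz's theorem gives (a).

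The derivatives of $f\circ\gamma^s$ also lie in a compact family omitting zero. Otherwise $f$ would be constant on a stable arc, hence by analyticity on a dense curve, and hence on $M$. The unstable case is the same, which gives (b).

Letting $y\to x$ along the flow in the first family shows that $\sum_{j=1}^{j_0}|\partial_t^jf(\phi_tx)|\geq c$ for some fixed $j_0$. By the van der Corput sublevel estimate, an orbit segment of unit duration spends time $O(\varepsilon^c)$ with $f$ in any given interval of length $\varepsilon$. Invariance of $m$ makes $F$ H\"older. Conversely, an arc of length $\varepsilon$ expands to unit length in time $C\log(1/\varepsilon)$, so a ball of radius $\varepsilon$ has measure at least $c\varepsilon^C$. Since $f$ is Lipschitz and $M$ is connected, the inverse is H\"older.
\end{proof}

\subsection{Typical and Regular Boxes}
Put $\ell=(\log D)^2$ and $\eta=e^{-\kappa\ell/2}$. Call a grid time $r$ \emph{early} if $r\leq\ell$, \emph{late} if $r\geq L-\ell$, and \emph{bulk} otherwise. A \emph{reduced} $g$-pattern retains only the comparisons that involve a bulk time.

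Writing $p=\gamma^s(s)$ and $q=\gamma^u(u)$, we parametrise $B(x)$ by $\xi=(t,s,u)$ in a cuboid $\mathcal C=[-\delta,\delta]\times I_s\times I_u$. Define
\[
Y_r(\xi)=f(\phi_{r+t}y(p,q)),\qquad Z_r(\xi)=f(z_r(\xi)),\qquad
z_r(\xi)=\begin{cases}\phi_{r+t}p,&r\text{ early},\\ \phi_{r+t}x,&r\text{ bulk},\\ \phi_{r+t-L}q,&r\text{ late}.\end{cases}
\]
By~\eqref{eq:shadow}, $z_r$ is within $o(\eta)$ of the true sample point, so $|Y_r-Z_r|\leq\eta$.

Let $\nu_x$ be the uniform measure on the points $\phi_rx$, $r\in G_0$. Call $x$ \emph{typical} if $|\nu_x(\psi)-m(\psi)|\leq D^{-1/20}$ for every $1$-Lipschitz function $\psi$.

\begin{lemma}\label{lem:rank}
The points that are not typical have measure $O(D^{-1/20})$. Let $x$ be typical, let $y\in B(x)$, and let the numbers $P_r$ be within $2\eta$ of $f(\phi_ry)$. Then in each grid, uniformly in $v$,
\begin{equation}\label{eq:rank}
\#\{r\text{ bulk}:P_r\leq v\}=DF(v)+O(D^{1-c}).
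\end{equation}
If two such vectors have the same reduced pattern, the corresponding points are within $\zeta=D^{-c}$ in the metric $d_L$, even if they come from different typical boxes. If they come from the same box, their coordinates $t,s,u$ differ by at most $\zeta$.
\end{lemma}
\begin{proof}
Take a partition of unity at scale $\varepsilon=D^{-1/10}$, with $O(\varepsilon^{-3})$ members of Lipschitz norm $O(\varepsilon^{-1})$. By exponential mixing, the $\nu_x$-average of each member has standard deviation $O(\varepsilon^{-1}D^{-1/2})$. The mean of $\sup_\psi|\nu_x(\psi)-m(\psi)|$ is therefore $O(\varepsilon+\varepsilon^{-4}D^{-1/2})=O(D^{-1/10})$, and Markov's inequality gives the first claim.

By~\eqref{eq:shadow}, the samples of $y$ on either grid shadow a bounded time shift of the samples of $x$, with summable errors. Their empirical measure thus satisfies the same inequality up to a constant factor. Approximating an indicator by Lipschitz functions and using the H\"older continuity of $F$ gives~\eqref{eq:rank}.

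The reduced pattern determines the left side of~\eqref{eq:rank} at $v=P_r$ for every $r\in G_0$. By Lemma~\ref{lem:finite}(c) it determines each $f(\phi_ry)$ to within $D^{-c}$. Lemma~\ref{lem:gen}(b) then determines the orbit on $[0,L]$ to within $CD^{-c}$. Within a box, the positions at times $L/2$, $0$ and $L$ determine $t$, $s$ and $u$ respectively, by~\eqref{eq:shadow}. Decreasing $c$ absorbs the constants.
\end{proof}

Put $\varepsilon=\eta^{1/1000}$. Call $x$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(i)] For each $\xi\in\mathcal C$ the points $z_r(\xi)$ are at least $\varepsilon$ apart.
\item[(ii)] All families of functions within $\eta$ of $(Z_r)$ realise the same $g$-patterns on $\mathcal C$. Each of these is realised at a point where all differences exceed $2\eta$ in modulus.
\end{enumerate}

\begin{lemma}\label{lem:reg}
For almost every $a$ and all large $D$, the points that are not regular have measure at most $D^{-20}$.
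\end{lemma}
\begin{proof}
Suppose that (i) fails for times $r<r'=r+k\Delta$. A true orbit from $B(x)$ then returns within $2\varepsilon$ after time $k\Delta$. By the Anosov closing lemma~\cite{FH}, the orbit of $x$ during $[r,r']$ stays near a closed orbit with period within $C\varepsilon$ of $k\Delta$. For each such closed orbit, $\phi_rx$ lies in one of $O(k)$ small $d_{k\Delta}$-balls, of total measure $O(ke^{-hk\Delta})$. By~\eqref{eq:NR}, (i) fails on a set of measure $O(D^5\varepsilon^{1/2})$, which does not depend on $a$.

Now fix $x$ satisfying (i) and let $a$ range over a ball. Put $\rho=\eta^{1/10}$ and cut $\mathcal C$ into $O(\rho^{-3})$ closed cuboids $Q$ of diameter at most $\rho$. Let $C_1\geq1$ be a Lipschitz constant for all the differences $Z_r-Z_{r'}$. Call a comparison \emph{close} on $Q$ if its difference at the centre of $Q$ has modulus at most $2C_1\rho$. For an oriented forest $\Gamma$ put
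\[
\Phi_{Q,\Gamma}(a)=\max_{\xi\in Q}\ \min_{(r,r')\in\Gamma}\,(Z_r-Z_{r'})(\xi).
\]
We require, for every $Q$, that
\begin{enumerate}
\item[(R1)] the close comparisons contain no forest with four edges;
\item[(R2)] $|\Phi_{Q,\Gamma}|>4\eta$ for each $\Gamma$ with one, two or three edges.
\end{enumerate}
By Lemma~\ref{lem:gen}(a), (R1) fails on a volume $O(\rho^{-3}D^8(\rho\varepsilon^{-7})^4)$. The same lemma gives a vector $a'$ of norm $O(\varepsilon^{-7})$ whose polynomial has all differences along $\Gamma$ equal to $1$ at the centre of $Q$. They are at least $1/2$ throughout $Q$, since $\rho\varepsilon^{-7}\to0$. Hence $\lambda\mapsto\Phi_{Q,\Gamma}(a+\lambda a')$ increases with slope at least $1/2$, and (R2) fails on a volume $O(\rho^{-3}D^6\eta\varepsilon^{-7})$.

All three bounds decay faster than any power of $D$. Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma show that, for almost every $a$ and large $D$, conditions (i), (R1) and (R2) hold outside a set of $x$ of measure $D^{-20}$.

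It remains to deduce (ii). Suppose that a family within $\eta$ of $Z$ realises a pattern $\pi$ at a point of $Q$. The close comparisons join the times into groups. Order each group according to $\pi$, and let $\Gamma$ consist of the consecutive pairs. By (R1) it has at most three edges. If it is nonempty then $\Phi_{Q,\Gamma}\geq-2\eta$, and so $\Phi_{Q,\Gamma}>4\eta$ by (R2). Differences between groups have constant sign on $Q$, and modulus above $C_1\rho>4\eta$. Thus $Z$ realises $\pi$ at some point with all differences above $4\eta$ in modulus. Every family within $\eta$ of $Z$ realises it there with margin $2\eta$.
\end{proof}

The remaining boxes need only a crude bound.

\begin{lemma}\label{lem:crude}
For almost every $a$ and all large $D$, every box contains $O(D^9)$ $g$-patterns.
\end{lemma}
\begin{proof}
Apply the closing lemma and~\eqref{eq:NR} at a scale for which the right side of~\eqref{eq:NR} is less than one. This shows that the sample points of every orbit are $e^{-CD}$ apart. Put $\eta_1=e^{-C_2D}$, and cover $M$ by $O(\eta_1^{-3}e^{CD})$ balls on which all differences vary by at most $\eta_1$.

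By Lemma~\ref{lem:gen}(a), the $a$ in a ball for which some forest of four comparisons has all differences at most $\eta_1$ at some point have volume $O(D^8\eta_1e^{CD})$. Here $C$ does not depend on $C_2$, so the bound is summable for large $C_2$. For almost every $a$ and large $D$ there is no such forest, and so at most six differences are this small at any point.

Approximate the functions of Lemma~\ref{lem:chart}(b) to within $\eta_1/10$ by Taylor polynomials $R_r$ of degree $O(D)$. The signs of the $O(D^2)$ polynomials $R_r-R_{r'}\pm\eta_1/2$ determine all but six comparisons. We may assume that none is the zero polynomial. Each pattern occupies an open set, so it occurs at a point where none vanishes. Warren's theorem bounds the number of sign vectors by $O(D^9)$.
\end{proof}

\subsection{The Count in One Box}
By transversality and Fubini's theorem, for almost every $a$ the function $t\mapsto f(\phi_tx)-f(\phi_ty)$ has only simple zeros for $m\times m$ almost every $(x,y)$. Fix such an $a$ and put
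\[
c_0=\tfrac12\iint\#\{t\in[0,1):f(\phi_tx)=f(\phi_ty)\}\,dm(x)\,dm(y).
\]
This is finite by Lemma~\ref{lem:finite}(a). It is also positive, since otherwise the event $f(x)<f(y)$, of probability $1/2$, would be invariant under the ergodic product flow.

Write $\Var(\gamma)$ for the total variation of $F\circ f$ along an arc $\gamma$, and define
\[
S(t,x)=\sum_{j=0}^{g-1}\sum_{i\geq0}\Var\big(\phi_{j\Delta+iT+t}W^s_\delta(x)\big),\qquad
U(t,x)=\sum_{j=0}^{g-1}\sum_{i\geq0}\Var\big(\phi_{j\Delta-iT+t}W^u_\delta(x)\big).
\]
By Lemma~\ref{lem:finite}(b,c) the terms are $O(e^{-ci})$. If two functions each have at most $b$ monotone pieces, their variations differ by at most $2b$ times their uniform distance. It follows that $S$ and $U$ are bounded, and equicontinuous in $t$.

\begin{lemma}\label{lem:count}
If $x$ is regular, $B(x)$ contains $O(D^4\ell^4)$ $g$-patterns. If $x$ is also typical, then the numbers of $g$-patterns and of reduced $g$-patterns in $B(x)$ both equal
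\begin{equation}\label{eq:local}
D^4\Big(g\,c_0\int_{-\delta}^{\delta}S(t,x)\,U(t,\phi_Lx)\,dt+o(1)\Big),
\end{equation}
uniformly in $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chart}(a), $Z_r$ is within $\eta/2$ of a Taylor polynomial of degree $O(\ell)$ on the complex polydisc of radius $2\delta_0$. Add a generic constant of modulus less than $\eta/2$, and call the result $P_r$. It depends only on $(t,s)$, on $t$ or on $(t,u)$, according as $r$ is early, bulk or late. By regularity we may count the patterns of $P$.

Let $\mathcal T\subset[-\delta,\delta]$ be the set of zeros of the differences between two bulk times. At time $t$, let $n_s(t)$ be the number of zeros in $I_s$ of differences between an early and a bulk time. Define $n_u(t)$ likewise for late times. Transversality in the added constants ensures that, in each of these three collections, the zeros are simple and belong to just one comparison. For the last two this holds at almost every $t$, and we use only such times. We have $n_s,n_u=O(D\ell^2)$. By (i) and Lemma~\ref{lem:finite}(a), each bulk difference has at most $C$ zeros, so $|\mathcal T|=O(D^2)$.

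\emph{Step 1: an upper bound.}
Suppose that some polynomials cut an open cuboid into $n_*$ components. Divide the range of the first coordinate into intervals $J$, and choose a point $t_J$ in each. Let $n(J)$ and $n(t_J)$ be the numbers of strict sign vectors that occur over $J$ and over $t_J$. Then
\begin{equation}\label{eq:sweep}
\sum_Jn(J)\leq\sum_Jn(t_J)+2n_*.
\end{equation}
Indeed, each component projects onto an interval, and if that interval meets $J$ but misses $t_J$ then one of its endpoints lies in $J$.

First fix $t$. The differences that involve an early time but no late time cut $I_s$ into $n_s+O(\ell^3)$ intervals. On a generic line of constant $s$, the differences that involve a late time have $n_u+O(\ell^3)$ sign vectors. Those of the latter differences that depend only on $u$ cut $I_s\times I_u$ into $O(D\ell^2)$ strips. By Warren's theorem the remaining $O(\ell^2)$ differences cut each strip into $O(\ell^6)$ components. Applying~\eqref{eq:sweep} in the variable $s$, we find at most $n_sn_u+O(D\ell^8)$ patterns at time $t$.

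Now let $J$ range over the intervals cut out by $\mathcal T$, on which the bulk order is constant. The $O(D\ell)$ other differences cut $\mathcal C$ into $O(D^3\ell^6)$ components. By~\eqref{eq:sweep} the number of $g$-patterns is at most
\begin{equation}\label{eq:upper}
\sum_Jn_s(t_J)\,n_u(t_J)+O(D^3\ell^8).
\end{equation}
This proves the first claim. From now on $x$ is also typical.

\emph{Step 2: zeros along the flow.}
Call a zero \emph{clean} if the same difference has no other zero within distance $\zeta$ in the same variable. We claim that for each fixed interval $I\subset[-\delta,\delta]$,
\begin{equation}\label{eq:bulk}
|\mathcal T\cap I|=g\,c_0|I|D^2+o(D^2),
\end{equation}
and that all but $o(D^2)$ points of $\mathcal T$ are clean.

Consider the pairs $(y,y')$ for which $f(\phi_ty)-f(\phi_ty')$ has only simple zeros in $[-\delta,\delta]$, and none at the endpoints of $I$. They form an open set of full $m\times m$ measure. On this set the number of zeros in $I$ is locally constant, and its mean is $2c_0|I|$ by invariance. On a compact subset the zeros are uniformly separated, and their number is unchanged by a perturbation that is small in $C^1$, such as replacing $Z$ by $P$.

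In each grid the empirical measure of the $(1+o(1))D^2$ ordered pairs of bulk samples converges weakly to $m\times m$, uniformly over typical $x$. The pairs outside a suitable compact subset are therefore an arbitrarily small fraction, and each contributes at most $C$ zeros. Both claims follow.

\emph{Step 3: zeros along the arcs.}
For early $r$, the function $P_r(t,\cdot)$ has $O(\ell)$ monotone pieces. A piece with range $[v,v']$ has one zero for each bulk value of the same grid in that range. By~\eqref{eq:rank} there are $D(F(v')-F(v))+O(D^{1-c})$ of these. Summing over the pieces gives $D$ times the variation of $F\circ P_r(t,\cdot)$, with error $O(\ell D^{1-c})$. This variation differs from that of $F\circ Z_r(t,\cdot)$ by $O(\ell\eta^c)$. Summing over $r$, and arguing likewise for late times, we obtain
\begin{equation}\label{eq:ends}
n_s(t)=D\,(S(t,x)+o(1)),\qquad n_u(t)=D\,(U(t,\phi_Lx)+o(1)).
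\end{equation}

If one of these zeros is not clean, Rolle's theorem shows that its bulk value is within $C\zeta$ of a critical value of $P_r(t,\cdot)$. There are $O(\ell^2)$ critical values in all. By~\eqref{eq:rank} each is this close to $O(D^{1-c})$ bulk values, and each comparison has $O(\ell)$ zeros. Hence only $o(D)$ of the zeros are not clean.

By~\eqref{eq:bulk} the intervals $J$ shrink uniformly. Equations~\eqref{eq:bulk} and~\eqref{eq:ends}, with equicontinuity, now show that~\eqref{eq:upper} equals~\eqref{eq:local}.

\emph{Step 4: a lower bound.}
Cut $[-\delta,\delta]$ at the clean points of $\mathcal T$, and choose a generic time in each interval. At that time cut $I_s$ and $I_u$ at their clean zeros, and choose a point without ties in each resulting rectangle. By Steps 2 and 3, the number of chosen points is~\eqref{eq:local}.

Suppose that two of them have the same reduced pattern. By Lemma~\ref{lem:rank} their coordinates differ by at most $\zeta$. If their times differ, a clean point of $\mathcal T$ lies between them. If their times agree, a clean zero in $s$ or $u$ lies between them. In either case a difference involving a bulk time has exactly one zero between the two points, and that zero is simple. The difference therefore changes sign, a contradiction.
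\end{proof}

\subsection{Summing over Boxes}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal N$ and $\mathcal N'$ be the numbers of $g$-patterns and of reduced $g$-patterns on $M$, so that $\mathcal N'\leq\mathcal N$. Let $\mathcal N(x)$ and $\mathcal N'(x)$ be the corresponding numbers in $B(x)$, and let $\mathcal G$ be the set of points that are both typical and regular.

Apply Lemma~\ref{lem:box} first to one point of each pattern. Then apply it to the set of all points in boxes based in $\mathcal G$ that have a given reduced pattern. This set has $d_L$-diameter at most $\zeta$ by Lemma~\ref{lem:rank}. We obtain
\begin{equation}\label{eq:global}
(1-O(\delta))V\mathcal N\leq\int_M\mathcal N(x)\,dm,\qquad
\int_{\mathcal G}\mathcal N'(x)\,dm\leq(1+O(\delta))V\mathcal N'.
\end{equation}
By Lemmas~\ref{lem:rank}--\ref{lem:count}, the complement of $\mathcal G$ contributes $O(D^{9-20}+D^{4-1/20}\ell^4)=o(D^4)$ to the first integral. By~\eqref{eq:local} and mixing, both integrals equal
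\[
D^4\Big(g\,c_0\int_{-\delta}^\delta\Big[\int S(t,x)\,dm\Big]\Big[\int U(t,x)\,dm\Big]dt+o(1)\Big).
\]

Variation is additive over adjacent arcs, and $m$ is invariant under translation along them. Hence there are constants $v_s,v_u$ such that, for every radius $b>0$,
\[
\int\Var(W^s_b(x))\,dm=2bv_s,\qquad\int\Var(W^u_b(x))\,dm=2bv_u .
\]
They are finite and positive by Lemma~\ref{lem:finite} and its proof. Since $\phi_r$ multiplies the two radii by $e^{-hr}$ and $e^{hr}$,
\[
\int S\,dm=\frac{2\delta v_se^{-ht}}{1-e^{-hT}}\sum_{j=0}^{g-1}e^{-hj\Delta},\qquad
\int U\,dm=\frac{2\delta v_ue^{ht}}{1-e^{-hT}}\sum_{j=0}^{g-1}e^{hj\Delta}.
\]
The dependence on $t$ cancels in the product, and the factor $8\delta^3$ cancels against $V$. Let $D\to\infty$ in~\eqref{eq:global}, and then let $\delta\to0$ along a sequence. This gives
\[
\mathcal N\sim\mathcal N'\sim g\Big(\sum_{j=0}^{g-1}e^{-hj\Delta}\Big)\Big(\sum_{j=0}^{g-1}e^{hj\Delta}\Big)KD^4e^{hL},\qquad
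K=\frac{c_0v_sv_u}{(1-e^{-hT})^2}.
\]
The case $g=1$ is the node count. For $\tau\geq2$ the case $g=2$ is the edge count, and the ratio is as stated.

For $\tau=1$, an edge records every comparison among $D+1$ consecutive samples except that of the first with the last. Thus $E_D$ lies between the numbers of reduced and of full $1$-patterns in dimension $D+1$. It follows that $E_D\sim N_{D+1}\sim e^{h\Delta}N_D$.

Finally, the lower bounds used only patterns from regular boxes. By (ii) these occur with margin $2\eta$. The differences have Lipschitz constant at most $e^{CD}$ on $M$, so each such pattern occupies a ball of radius $e^{-C_*D}$. A series with the stated density sees all of them, and the upper bounds hold for any series without ties.
\end{proof}

\begin{corollary}\label{cor:lyap}
Let $\tau\geq2$, and let $\lambda_1$ be the largest Lyapunov exponent of the physical (SRB) measure. Under the hypotheses of Theorem~\ref{thm:main},
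\[
h=\frac2\Delta\operatorname{arcosh}\sqrt{\tfrac18\lim\kout},\qquad
\lim\kout\geq8\cosh^2(\lambda_1\Delta/2)>8 .
\]
Equality holds in the first inequality if and only if the physical measure is $m$. The limit is not determined by $\lambda_1$ and $\Delta$.
\end{corollary}
\begin{proof}
The entropy of the physical measure is $\lambda_1>0$~\cite{BR}, and $m$ is the unique measure of entropy $h$. For geodesic flows on negatively curved surfaces, $\lambda_1=h$ exactly when the curvature is constant~\cite{Kat}. Rescale an analytic surface of variable negative curvature so that its $\lambda_1$ agrees with that of a surface of constant curvature. For almost every $\Delta$ the two limits then differ.
\end{proof}

\section{Application to periodic and quasiperiodic flows}\label{sec:torus}
Now let $M$ be an analytically embedded $d$-torus with flow $\phi_tx=x+t\omega$, and let $m$ be Lebesgue measure. A limit cycle is the case $d=1$.

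\begin{theorem}\label{thm:torus}
Suppose that $1,\Delta\omega_1,\dots,\Delta\omega_d$ are rationally independent. For every $\tau\geq1$ and almost every observable there is $K>0$ such that $N_D\sim KD^{2d}$. The limit of $\kout$ is $1$ for $\tau=1$ and $2^d$ for $\tau\geq2$.
\end{theorem}
\begin{proof}
The samples equidistribute uniformly in the starting point, and the distribution function of $f$ is continuous and strictly increasing on $f(M)$. As in Lemma~\ref{lem:rank}, ranks determine values to within $o(1)$. By Lemma~\ref{lem:gen}(b) the diameter of every \emph{cell}, meaning the set of points with a given $g$-pattern, tends uniformly to zero. A height function $\langle w,x\rangle$ is therefore defined up to a constant on the closure of each cell. We count cells by their lowest points.

For $z=(z_1,z_1',\dots,z_k,z_k')\in M^{2k}$, let $H_z$ be the map with components
\[
H_{z,j}(x)=f(x+z_j)-f(x+z_j'),\qquad 1\leq j\leq k.
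\]
A forest of comparisons gives such a map, with points $r\omega$. By transversality and Fubini's theorem we may assume that $0$ is a regular value of $H_z$ for every forest with $k\leq d+1$, and for almost every $z$ with $k=d$. Choose $w$ generically. Then the height has isolated critical points on the zero manifold of each forest with $k<d$. Moreover, at every zero of the maps just listed with $k=d$, we have $w=\sum_j\alpha_j\nabla H_{z,j}$ with all $\alpha_j\neq0$.

Sets defined by analytic equations on a compact manifold, with parameters in a compact manifold, have a uniformly bounded number of components~\cite{BM}. Each forest therefore has at most $C$ of these critical points or zeros. Call a zero of $d$ comparisons with $2d$ distinct times a \emph{vertex}. No other tie passes through a vertex, since that would give a forest with $d+1$ edges.

Let $x$ be a lowest point of the closure of a cell. The ties at $x$ have a spanning forest with $k\leq d$ edges, whose differences are part of a local coordinate system. Every tied difference is a signed sum of these coordinates. Near $x$ the cell is thus the product of a cone with the zero manifold of the forest. Hence $x$ is a critical point of the height on that manifold, or one of its points if $k=d$, and it belongs to at most $C$ closed cells.

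Only $O(D^{2d-1})$ forests have $k<d$ or a repeated time. A vertex can be the lowest point of only one cell, the one containing the local orthant $\{\alpha_jH_{z,j}>0\text{ for all }j\}$. So the number of cells is at most the number of vertices plus $O(D^{2d-1})$.

Conversely, call a vertex \emph{$b$-clean} if it is the unique lowest point of $\{\alpha_jH_{z,j}\geq0\text{ for all }j\}$ within distance $b$. Once cells have diameter less than $b$, such a vertex is the unique lowest point of the closure of the cell containing its orthant. Distinct $b$-clean vertices then give distinct cells.

The $z\in M^{2d}$ for which all zeros are nondegenerate, with all $\alpha_j\neq0$, form an open set of full measure. On it the number $n(z)$ of zeros is locally constant. On each compact subset all zeros are $b$-clean for some fixed $b$. There are asymptotically $(gD^2/2)^d/d!$ sets of $d$ disjoint comparisons, and their sample points equidistribute in $M^{2d}$. Since $n(z)\leq C$ for forests, the number of $g$-patterns is
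\[
\frac{1}{d!}\Big(\frac{gD^2}{2}\Big)^d\Big(\int n(z)\,dz+o(1)\Big).
\]

The integral is positive. To see this, suppose that all vectors $\nabla f(z)-\nabla f(z')$ with $f(z)=f(z')$ were orthogonal to some $v\neq0$. Then $\partial_vf=\psi(f)$ for a continuous function $\psi$. The function $(\partial_vf)^2=\psi(f)\,\partial_vf$ is a derivative in the direction $v$, so its integral vanishes. Thus $f$ is constant along $v$, contradicting Lemma~\ref{lem:gen}(b). Hence $d$ of these vectors are independent. They give a nondegenerate zero at $x=0$, which persists for an open set of $z$.

Taking $g=1$ and $g=2$ proves the theorem for $\tau\geq2$. For $\tau=1$ use $N_D\leq E_D\leq N_{D+1}$.
\end{proof}

\section{Discussion and Conclusions}\label{sec:conc}
We have determined the limiting mean out degree of the time lagged ordinal partition network for periodic, quasiperiodic and three dimensional Anosov flows. For $\tau\geq2$, regular motion in at most three dimensions gives $2$, $4$ or $8$, whereas an Anosov flow gives more than $8$. Among these flows this is an absolute criterion of the kind that was missing in~\cite{MSSI}. The dimension matters, since a four dimensional torus gives $16$ with zero entropy.

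Two features of the law bear on how the network is interpreted. Firstly, the lag changes the answer. When $\tau=1$, successive patterns share almost all of their samples. When $\tau\geq2$ they share none, so an edge overlays two different partitions, and this produces one factor for each direction. Secondly, the unweighted degree counts every orbit segment equally, however rarely it is visited. It therefore measures $h$, and reflects $\lambda_1$ through the inequality of Corollary~\ref{cor:lyap}.

The results have definite limits. They concern noise free data and large $D$, give no rate of convergence, and require exponentially long series in the chaotic case. We have not treated the degree variance. Nor does Theorem~\ref{thm:main} cover the R\"ossler attractor, which is not known to be uniformly hyperbolic, or attractors whose stable sections are Cantor sets. For strongly contracting attractors we expect the stable factor to be close to one, giving a value near $2(1+e^{h\Delta})$, but this remains a conjecture.

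\end{document}
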